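\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{Euler obstructions of quotient singularities and rational homology disk smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension and for every finite group, the isolated quotient singularities whose Euler obstruction is $1$. They exist only in odd dimensions and are built from symmetries of loop polynomials. The same list describes all rational homology disk smoothings whose total space is an isolated quotient singularity. As an application we find all normal toric varieties with isolated singularities which pass both smoothness tests proposed by Matsui and Takeuchi.
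\end{abstract}

\section{Introduction}\label{sec:1}

The Euler obstruction and the characteristic cycle of the intersection cohomology complex are two basic measures of a singularity, and one would like to know which singularities they fail to see. In \cite{M-T}, Matsui and Takeuchi computed both for toric varieties. They proved for $n=2$, and conjectured for all $n$, that the following conditions on an $n$-dimensional normal projective toric variety $X$ are equivalent:
\begin{itemize}
\item[(S)] $X$ is smooth,
\item[(E)] $\Eu_X\equiv 1$,
\item[(I)] the characteristic cycle $CC(IC_X[n])$ is irreducible.
\end{itemize}
N{\o}dland \cite{Nodland} found singular toric threefolds satisfying (E). The aim of this paper is to determine the exceptions, in all dimensions and for non-abelian quotients as well.

The answer is given by the loop polynomials
\begin{equation}\label{eq:loop}
W_a=x_1^{a_1}x_2+x_2^{a_2}x_3+\cdots+x_k^{a_k}x_1
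\end{equation}
on $V_a=\CC^k$, where $k$ is odd and $W_a=x_1^{a_1+1}$ for $k=1$. The diagonal symmetries of $W_a$ form a cyclic group of order $a_1\cdots a_k+1$. For suitable periodic sequences $a$ there are also metacyclic groups of symmetries of the same order which act freely on $V_a\setminus\{0\}$. We call all these groups \emph{loop groups}; they are written down in Definition \ref{dfn:loop}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V=\CC^n$ with $n\geq 2$, let $G\subset GL(V)$ be a non-trivial finite group acting freely on $V\setminus\{0\}$, and set $X=V/G$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\Eu_X(0)=1$.
\item $CC(IC_X[n])$ is irreducible.
\item Some germ $f\colon (X,0)\to(\CC,0)$ with an isolated critical point has a $\QQ$-acyclic Milnor fiber.
\item $G$ is isomorphic to a loop group in $GL(V_a)$, and $V\simeq V_a\oplus U\oplus U^*$ for a (possibly zero) representation $U$ of $G$ with free action on $U\setminus\{0\}$.
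\end{enumerate}
If they hold, then $n$ is odd and $G\not\subset SL(V)$. Moreover every $f$ as in {\rm (iii)} becomes $W_a(x)+\langle u,u^*\rangle$ after a $G$-equivariant change of coordinates on $(V,0)$.
\end{theorem}

For abelian $G$ the list consists of the cyclic quotient singularities
\begin{equation}\label{eq:list}
\frac1r\bigl(1,\,-a_1,\,a_1a_2,\,\ldots,\,(-1)^{k-1}a_1\cdots a_{k-1},\ b_1,-b_1,\ldots,b_l,-b_l\bigr),
\qquad r=a_1\cdots a_k+1.
\end{equation}
Here $k$ is odd, either all $a_i\geq2$ or $a=(1)$, and the $b_i$ are prime to $r$. For toric varieties, which need not be simplicial, we obtain the following.

\begin{theorem}\label{thm:toric}
Let $X$ be a normal toric variety of dimension $n$.
\begin{enumerate}
\item Assume that $X$ has isolated singularities. Then {\rm (E)} and {\rm (I)} both hold if and only if every singular point is of the form \eqref{eq:list}. For odd $n$ this is equivalent to {\rm (E)} alone. For even $n$ it is equivalent to {\rm (S)}.
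\item In general, if {\rm (E)} and {\rm (I)} both hold, then each irreducible component of the singular locus has odd codimension and generic transversal type \eqref{eq:list}.
\item $X$ is smooth if and only if it is Gorenstein and satisfies {\rm (E)} and {\rm (I)}. None of these three conditions can be omitted.
\end{enumerate}
\end{theorem}

Let us compare these results with earlier work. For $n=3$, condition (iii) of Theorem \ref{thm:main} describes a rational homology disk smoothing of a surface singularity. Our three-dimensional examples are those of Wahl \cite{Wahl1}, \cite{Wahl2} and Stipsicz-Szab\'o-Wahl \cite{S-S-W}. The surface singularities admitting such a smoothing are now completely known by \cite{S-S-W}, \cite{B-S} and the recent papers \cite{P-S}, \cite{B-P-S-S}. Those works concern surfaces only. The quotients of the hypersurfaces $\{W_a+\langle u,u^*\rangle=0\}$ may be regarded as higher-dimensional versions of Wahl's singularities.

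In another direction, Proskurnin \cite{Pro1}, \cite{Pro2} studied equivariantly stable germs for groups of prime order; see also \cite{Normal}. Our proof passes through stability too. It uses the graph of monomials $x_i^ax_j$ of Kreuzer-Skarke \cite{K-S} and a product formula along its cycles, which appear for groups of prime order in \cite{Normal}. What is added here is the relation of stability to Euler obstructions, and a classification for arbitrary groups acting freely, of composite order and non-abelian.

The classification is complete only for isolated singularities. For non-isolated ones we determine the generic transversal types but not the deeper strata. We also do not classify the non-simplicial toric varieties satisfying just one of (E) and (I); see Example \ref{exa:indep}.

\section{Preliminary notions and results}\label{sec:2}

Let $X$ be an irreducible variety of dimension $n$ in a smooth variety $M$, with a Whitney stratification by connected strata $S$. We normalize $IC_X$ to be the constant sheaf in degree $0$ on the smooth part. Then $CC(IC_X[n])=\sum_S m_S[\overline{T^*_SM}]$ with $m_S\geq0$, and $m_S=1$ on the open stratum. Kashiwara's index formula (see \cite{Kashiwara} and \cite[Section 5]{M-T}) reads
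\begin{equation}\label{eq:index}
\chi\bigl((IC_X)_x\bigr)=\sum_S(-1)^{n-\dim S}\,m_S\,\Eu_{\overline S}(x).
\end{equation}
The functions $\Eu_{\overline S}$ are linearly independent. If $X$ has only quotient singularities, then $IC_X=\CC_X$, so (E) and (I) are equivalent. We also recall that at an isolated singular point $\Eu_X$ is the Euler characteristic of the Milnor fiber of a generic linear form, for any local embedding of $X$ (see \cite[Section 4]{M-T}).

For a germ $f$ on $(V,0)$ with an isolated critical point, let $J(f)$ be its Jacobian ideal and set
\[
Q_f=\OO_{V,0}/J(f),\qquad \mu(f)=\dim Q_f,\qquad
\Omega_f=\Omega^n_{V,0}/df\wedge\Omega^{n-1}_{V,0}=Q_f\,dx .
\]
The Milnor fiber $F_f$ is homotopy equivalent to a bouquet of $\mu(f)$ spheres of dimension $n-1$.

\begin{theorem}[\cite{Wall}]\label{thm:wall}
If $f$ is invariant under a finite group $G\subset GL(V)$, then $\widetilde H^{n-1}(F_f;\CC)\simeq\Omega_f$ as representations of $G$.
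\end{theorem}

\begin{theorem}[\cite{M-O}]\label{thm:MO}
If $f$ is weighted homogeneous of degree $1$ with rational weights $0<w_i<1$, then $\mu(f)=\prod_i(1/w_i-1)$.
\end{theorem}

We call a representation of $G$ \emph{free} if $G$ acts freely on the complement of the origin.

\begin{lemma}\label{lem:cong}
Let $V$ be a free representation of dimension $n\geq1$ and $f$ an invariant germ with an isolated critical point. Then $\mu(f)\equiv(-1)^n \pmod{|G|}$. In particular, $\mu(f)\geq2$ implies $\mu(f)\geq|G|-1$.
\end{lemma}

\begin{proof}
Take the Milnor fiber in an invariant ball. Then $G$ acts freely on it, so $|G|$ divides $\chi(F_f)=1+(-1)^{n-1}\mu(f)$.
\end{proof}

Finally we need the structure of the groups which act freely in odd dimension.

\begin{theorem}[{\cite[Sections 5.3--5.5]{Wolf}}]\label{thm:wolf}
Let $G$ be a finite group with a free complex representation of odd dimension. Then its Sylow subgroups are cyclic, and it has a cyclic normal subgroup $C$ with the following properties.
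\begin{enumerate}
\item $G/C$ is cyclic of odd order $d$ and acts faithfully on $C$ by conjugation.
\item For each prime $\ell\mid d$, the group $C$ contains an element of order $\ell$ which is central in $G$.
\item Every irreducible free representation of $G$ is induced from a faithful character of $C$.
\end{enumerate}
\end{theorem}

Here generalized quaternion Sylow subgroups cannot occur, because their free representations have even dimension. Hence $G=\langle A,B\rangle$ is one of the metacyclic groups of \cite[Section 5.5]{Wolf}, which are also recalled in \cite[Section 1]{Wahl2}. One takes $C=\langle A,B^d\rangle$. The number $d$ is odd since it divides the dimension of every free representation.

\section{Loop polynomials and loop groups}\label{sec:3}

In this section we construct the examples. Indices in \eqref{eq:loop} are taken modulo $k$.

\begin{lemma}\label{lem:weights}
Let $I$ be a finite set, $\pi\colon I\to I$ a map and $a_i\geq2$ $(i\in I)$ integers. Then the system $a_iw_i+w_{\pi(i)}=1$ $(i\in I)$ has a unique complex solution. It is rational and satisfies $0<w_i<1/2$. For each cycle $Z$ of $\pi$ we have
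\begin{equation}\label{eq:cycle}
\prod_{i\in Z}\Bigl(\frac1{w_i}-1\Bigr)=\prod_{i\in Z}a_i .
\end{equation}
\end{lemma}

\begin{proof}
The maps $t\mapsto(1-t)/a_i$ are affine contractions defined over $\QQ$ which preserve $[0,1/2]$. If $i$ lies on a cycle, then $w_i$ is the unique fixed point of a composite of such maps, so $w_i\in[0,1/2]\cap\QQ$. The remaining $w_i$ are determined by these and lie in the same set. Now $w_{\pi(i)}\leq1/2$ gives $w_i>0$ for all $i$, and then $w_{\pi(i)}>0$ gives $w_i<1/2$. Since $\pi$ permutes $Z$, the left side of \eqref{eq:cycle} equals $\prod_{i\in Z}(1-w_{\pi(i)})/w_i=\prod_{i\in Z}a_i$.
\end{proof}

\begin{lemma}\label{lem:loopmu}
Let $k\geq1$, $a_i\geq2$ and $c_i\in\CC^*$. Then $\sum_i c_ix_i^{a_i}x_{i+1}$ becomes $W_a$ after rescaling the variables. It has an isolated critical point, with Milnor number $a_1\cdots a_k$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k\geq2$ the exponent matrix has determinant $a_1\cdots a_k-(-1)^k\neq0$, which proves the first assertion. For the same reason, the equations $x_i\partial_iW_a=0$ force all the monomials $x_i^{a_i}x_{i+1}$ to vanish at a critical point. As $a_i\geq2$, the first term of
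\[
\partial_iW_a=a_ix_i^{a_i-1}x_{i+1}+x_{i-1}^{a_{i-1}}
\]
vanishes there too. Hence $x_{i-1}=0$ for every $i$. The Milnor number is given by Theorem \ref{thm:MO} and \eqref{eq:cycle}.
\end{proof}

Now let $k$ be odd, assume that all $a_i\geq2$ or that $a=(1)$, and set $r=a_1\cdots a_k+1$. A matrix ${\rm diag}(t_1,\ldots,t_k)$ preserves $W_a$ if and only if $t_{i+1}=t_i^{-a_i}$ for all $i$. These matrices form a cyclic group $\langle\gamma\rangle$ of order $r$, where $\gamma$ has $t_1=\exp(2\pi\sqrt{-1}/r)$. Since the $a_i$ are prime to $r$, the representation $V_a$ of $\langle\gamma\rangle$ is free.

Assume that $k=de$ and $a_{i+e}=a_i$ for all $i$, and set $p=a_1\cdots a_e$. Then $r=p^d+1$. The rotation $\rho$ given by $(\rho x)_i=x_{i+e}$ has order $d$, preserves $W_a$, and satisfies $\rho\gamma\rho^{-1}=\gamma^{-p}$. For odd $s$ we therefore have
\begin{equation}\label{eq:power}
(\gamma^j\rho)^s=\gamma^{jS_s}\rho^s,\qquad S_s=\frac{p^s+1}{p+1}.
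\end{equation}
If $\ell$ is an odd prime dividing $p+1$ and $v_\ell$ is the $\ell$-adic valuation, the lifting-the-exponent lemma gives
\begin{equation}\label{eq:LTE}
v_\ell(S_s)=v_\ell(s),\qquad v_\ell(r)=v_\ell(d)+v_\ell(p+1).
\end{equation}

\begin{definition}\label{dfn:loop}
In the above situation, assume that every prime factor of $d$ divides $p+1$, and let $j$ be an integer prime to $d$. We call
\[
G(a,d,j)=\langle\gamma^d,\ \gamma^j\rho\rangle\subset GL(V_a)
\]
a \emph{loop group}. For $d=1$ it is the cyclic group $\langle\gamma\rangle$.
\end{definition}

\begin{proposition}\label{prp:free}
A loop group $G$ preserves $W_a$ and has order $r=\mu(W_a)+1$. Its representation $V_a$ is free.
\end{proposition}

\begin{proof}
The subgroup $C=\langle\gamma^d\rangle$ is normal. By \eqref{eq:LTE}, $d$ divides $S_d$ and hence $r$. So $|C|=r/d$ and $(\gamma^j\rho)^d=\gamma^{jS_d}\in C$. This gives $|G|=r$.

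For freeness it suffices to show that every element $h\in G$ of prime order $\ell$ lies in $C$. Suppose not. Then $\ell\mid d$; set $s=d/\ell$. Replacing $h$ by a power, we may write $h=\gamma^t\rho^s$ with $t\equiv jS_s\pmod d$. By \eqref{eq:LTE} we have $v_\ell(t)=v_\ell(s)$. Then $h^\ell=\gamma^{tS_d/S_s}$, and this exponent has valuation $v_\ell(d)<v_\ell(r)$. Hence $h^\ell\neq1$, a contradiction.
\end{proof}

\begin{example}
For $k=1$ we get the function $z^r+\sum_i u_iu_i^*$ on $\frac1r(1,b_1,-b_1,\ldots,b_l,-b_l)$. For $k=3$, the case $d=1$ belongs to Wahl's class $\mathcal W$, and the case $d=3$, $p=3q-1$ with $q\geq2$ is his class $\mathcal A^4$ (see \cite{Wahl2}).

In dimension $5$, the sequence $a=(2,2,2,2,2)$ gives $\frac1{33}(1,-2,4,-8,16)$. The sequence $a=(4,4,4,4,4)$ with $d=5$ gives non-abelian groups $\ZZ/41\rtimes\ZZ/25$ of order $4^5+1$.
\end{example}

\section{Euler obstructions of quotient singularities}\label{sec:4}

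In this section we prove Theorem \ref{thm:main} and keep its notation. Germs on $(X,0)$ are identified with invariant germs on $(V,0)$. Since $V^G=0$, every invariant germ is critical at $0$ and every invariant vector field vanishes there. We write $\mm$ for the maximal ideal at the origin.

\subsection{Stability of the function}

\begin{proposition}\label{prp:stable}
Let $f\in\mm^G$ have an isolated critical point. Its Milnor fiber $F_f/G$ in $X$ is $\QQ$-acyclic if and only if $\chi(F_f/G)=1$, and if and only if
\begin{equation}\label{eq:min}
n\text{ is odd}\quad\text{and}\quad\mu(f)=|G|-1 .
\end{equation}
In this case $G\not\subset SL(V)$ and $Q_f^G=\CC$.
\end{proposition}

\begin{proof}
The reduced rational cohomology of $F_f/G$ is the invariant part of that of $F_f$, so it is concentrated in degree $n-1$. This gives the first equivalence. The second follows from
\[
|G|\,\chi(F_f/G)=1+(-1)^{n-1}\mu(f)
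\]
and $|G|>1$.

Assume \eqref{eq:min}. An element $h\neq1$ of $G$ has no fixed point on the compact Milnor fiber, so its Lefschetz number is zero. Hence $H^0(F_f;\CC)\oplus H^{n-1}(F_f;\CC)$ is the regular representation. By Theorem \ref{thm:wall}, $\Omega_f$ does not contain the trivial representation and contains every other one-dimensional representation exactly once.

The class of $dx=dx_1\wedge\cdots\wedge dx_n$ spans a one-dimensional subrepresentation $\delta$ of $\Omega_f$. So $\delta$ is non-trivial, that is, $G\not\subset SL(V)$. The $\delta$-isotypic part of $\Omega_f$ is $Q_f^G\,dx$, and therefore $\dim Q_f^G=1$.
\end{proof}

\begin{proposition}\label{prp:unique}
Any two germs $f_0,f_1\in\mm^G$ satisfying \eqref{eq:min} differ by a $G$-equivariant automorphism of $(V,0)$.
\end{proposition}

\begin{proof}
Set $f_t=(1-t)f_0+tf_1$ for $t\in\CC$. As $n$ is odd, Lemma \ref{lem:cong} shows that $|G|-1$ is the least possible Milnor number of an invariant germ. By semicontinuity, $f_t$ satisfies \eqref{eq:min} for all $t$ in a Zariski open set $B\subset\CC$ containing $0$ and $1$.

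Fix $t_0\in B$ and let
\[
R=\OO_{V\times\CC,(0,t_0)}/(\partial_{x_1}f_t,\ldots,\partial_{x_n}f_t).
\]
This is a finite $\CC\{t-t_0\}$-module, and $R^G/(t-t_0)R^G=Q_{f_{t_0}}^G=\CC$. By Nakayama's lemma, $\partial_tf_t=c(t)$ in $R$ for some $c\in\CC\{t-t_0\}$. All the $\partial_{x_i}f_t$ and $\partial_tf_t$ vanish on $\{x=0\}$, so $c=0$.

Thus $\partial_tf_t=\xi_t(f_t)$ for a holomorphic family of vector fields $\xi_t$ on $(V,0)$. After averaging, $\xi_t$ is invariant and so vanishes at $0$. The flow of $\partial_t-\xi_t$ trivializes the family equivariantly near $t_0$. Since $B$ is connected, the assertion follows.
\end{proof}

\subsection{Reduction to a weighted homogeneous polynomial}\label{sec:4-2}

In this subsection and the next we assume that $f$ satisfies \eqref{eq:min}, and we derive condition (iv) of Theorem \ref{thm:main}. If $|G|=2$, then $G=\{\pm1\}$ and $n$ is odd, which is (iv) with $a=(1)$. So we assume $|G|\geq3$. Let $C$ and $d$ be as in Theorem \ref{thm:wolf}.

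Let $V'$ be the kernel of the Hessian of $f$ at $0$, and let $V''$ be an invariant complement. The group $G$ preserves a non-degenerate quadratic form on $V''$. It also has a central element of order at least $3$: a generator if $d=1$, and an element as in Theorem \ref{thm:wolf} (ii) if $d>1$. By freeness, no eigenvalue of this element is $\pm1$. Let $U\subset V''$ be the sum of its eigenspaces for the eigenvalues with positive imaginary part. The quadratic form identifies the sum of the other eigenspaces with $U^*$, so
\begin{equation}\label{eq:split}
V\simeq V'\oplus U\oplus U^* .
\end{equation}

Write the points of $V$ as $(y,z)\in V'\oplus V''$. The equations $\partial_zf=0$ define an equivariant germ $z=\varphi(y)$ of order at least $2$. Set $g(y)=f(y,\varphi(y))$. Then $g$ is invariant, $g\in\mm^3$, and $Q_g\simeq Q_f$ as $G$-algebras. In particular $\mu(g)=|G|-1\geq2$, so $V'\neq0$. Moreover $Q_g^G=\CC$ by Proposition \ref{prp:stable}.

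The next lemma is an equivariant form of an argument of K.~Saito \cite{Saito}.

\begin{lemma}\label{lem:coord}
There are formal coordinates $(x_i)_{i\in I}$ on $(V',0)$, a map $\pi\colon I\to I$ and integers $a_i\geq2$ with the following properties.
\begin{enumerate}
\item $G$ permutes the $x_i$ up to scalars, $C$ acts diagonally, and $G/C$ acts freely on $I$.
\item The map $\pi$ commutes with $G/C$, the $a_i$ are constant on the orbits of $G/C$, and each monomial $x_i^{a_i}x_{\pi(i)}$ has a non-zero coefficient $c_i$ in $g$.
\item $g$ is a weighted homogeneous polynomial of degree $1$, with the weights $w_i$ of Lemma \ref{lem:weights}.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q_g^G=\CC$ and $g(0)=0$, we have $g\in J(g)$. So $\xi(g)=g$ for some vector field $\xi$, which we may take to be invariant. Then $\xi$ vanishes at $0$ and acts on each algebra $\OO_{V',0}/\mm^s$. The semisimple parts of these actions are compatible derivations. They define a derivation $\xi_{\rm ss}$ of the completed local ring which commutes with $G$ and satisfies $\xi_{\rm ss}(g)=g$.

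Each $\mm/\mm^s$ is completely reducible under the joint action of $G$ and $\xi_{\rm ss}$. Lifting step by step, we find a complement $E$ of $\widehat\mm^2$ in $\widehat\mm$ which is stable under both. Every eigenspace of $\xi_{\rm ss}$ in $E$ is a free representation of $G$. By Theorem \ref{thm:wolf} (iii), $E$ therefore has a basis $(x_i)$ satisfying (i), with $\xi_{\rm ss}(x_i)=w_ix_i$ for some $w_i\in\CC$. All monomials of $g$ have weight $1$.

Fix $i\in I$. The critical point of $g$ is isolated, so some partial derivative $\partial_jg$ does not vanish identically on the $x_i$-axis. Hence $g$ contains a monomial $x_i^{a}x_j$, possibly with $j=i$. As $g\in\mm^3$, we have $a\geq2$. Choose such a monomial for one index in each orbit of $G/C$, and transport the choice by the group. This is well defined because $G/C$ acts freely on $I$, and it gives (ii).

Finally $a_iw_i+w_{\pi(i)}=1$ for all $i$. By Lemma \ref{lem:weights} the weights are positive and rational, so $g$ is a polynomial and (iii) holds.
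\end{proof}

A formal change of coordinates affects neither the Milnor number nor the isomorphism class of the representation $V'$. We may therefore work in these coordinates.

\subsection{Identification of the group}\label{sec:4-3}

\begin{proposition}\label{prp:onecycle}
The map $\pi$ is a cyclic permutation of $I$, the number $k=|I|$ is odd, and $|G|=\prod_{i\in I}a_i+1$.
\end{proposition}

\begin{proof}
Let $I_0\subset I$ be the union of the cycles of $\pi$. It is non-empty and stable under $G/C$. The monomials $x_i^{a_i}x_{\pi(i)}$ are pairwise distinct, since $x_i$ is the only variable with exponent at least $2$. Hence
\[
W=\sum_{i\in I_0}c_ix_i^{a_i}x_{\pi(i)}
\]
is a $G$-invariant polynomial on the free representation $\CC^{I_0}$. It is a sum of loops in disjoint sets of variables. By Lemma \ref{lem:loopmu} it has an isolated critical point, with $\mu(W)=\prod_{i\in I_0}a_i\geq2$. So Lemma \ref{lem:cong} gives $\mu(W)\geq|G|-1$.

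On the other hand, Theorem \ref{thm:MO} and \eqref{eq:cycle} give
\[
|G|-1=\mu(g)=\mu(W)\prod_{i\notin I_0}\Bigl(\frac1{w_i}-1\Bigr),
\]
and each factor in the last product exceeds $1$. Hence $I_0=I$ and $\mu(W)=|G|-1$. As $|G|\geq3$, the congruence in Lemma \ref{lem:cong} shows that $k$ is odd.

It remains to show that there is only one cycle. For each cycle $Z$, the corresponding summand of $W$ is invariant under the diagonal group $C$. Lemma \ref{lem:cong} applied to $C$ gives
\[
\prod_{i\in Z}a_i\geq\max(2,|C|-1).
\]
Suppose that there are at least two cycles. If $d=1$, we obtain $|G|-1\geq2(|G|-1)$, which is false.

If $d>1$, we obtain $d|C|-1\geq(|C|-1)^2$. In this case ${\rm Aut}(C)$ is non-trivial, so it has even order, and it contains a subgroup of odd order $d$. Thus $2d\leq|C|-1$, and
\[
d|C|-1<\tfrac12|C|(|C|-1)\leq(|C|-1)^2 .
\]
This is again a contradiction.
\end{proof}

\begin{proposition}\label{prp:group}
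After renumbering and rescaling the $x_i$, the image of $G$ in $GL(V')$ is a loop group $G(a,d,j)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prp:onecycle} and Lemma \ref{lem:loopmu} we may assume that $I=\ZZ/k$, $\pi(i)=i+1$ and $W=W_a$. Then $|G|=r$. The group $G/C$ acts freely on $I$ and commutes with $\pi$, so it acts as the group of translations by multiples of $e=k/d$. In particular $a_{i+e}=a_i$, and we can use the notation $\gamma,\rho,p$ of Section \ref{sec:3}.

The diagonal subgroup $C$ preserves $W_a$ and has order $r/d$, so $C=\langle\gamma^d\rangle$. Choose $h\in G$ which induces the same permutation of $I$ as $\rho$. Then $h\rho^{-1}$ is diagonal and preserves $W_a$. Hence $h=\gamma^j\rho$ for some $j\geq1$, and $G=\langle\gamma^d,h\rangle$.

Let $\ell$ be a prime factor of $d$. Conjugation by $h$ raises the elements of $C$ to the power $-p$. By Theorem \ref{thm:wolf} (ii) it fixes an element of order $\ell$. Therefore $\ell\mid p+1$.

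Next, the $\ell$-part of $h$ lies in a Sylow $\ell$-subgroup $P$, and it generates the non-trivial quotient $P/(P\cap C)$. Since $P$ is cyclic, it generates $P$. So $v_\ell({\rm ord}\,h)=v_\ell(r)$. But \eqref{eq:power} shows that ${\rm ord}\,h=d\cdot{\rm ord}(\gamma^{jS_d})$, and then \eqref{eq:LTE} gives
\[
v_\ell({\rm ord}\,h)=v_\ell(d)+\max\bigl(0,\ v_\ell(p+1)-v_\ell(j)\bigr).
\]
Comparing with $v_\ell(r)=v_\ell(d)+v_\ell(p+1)$, we find $\ell\nmid j$. Thus both conditions of Definition \ref{dfn:loop} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of (i) and (ii) was noted after \eqref{eq:index}. If (i) holds, then a generic linear form has an isolated critical point and its Milnor fiber has Euler characteristic $1$. So (iii) follows from Proposition \ref{prp:stable}. The implication (iii) $\Rightarrow$ (iv) is given by \eqref{eq:split} and Proposition \ref{prp:group}.

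Assume (iv). Then $n$ is odd, and by Proposition \ref{prp:free} the invariant polynomial $f_0=W_a(x)+\langle u,u^*\rangle$ has Milnor number $|G|-1$. Embed $X$ in an affine space by invariant polynomials which vanish at $0$ and include $f_0$. By semicontinuity, a generic linear form $f$ satisfies $1\leq\mu(f)\leq|G|-1$. Lemma \ref{lem:cong} forces $\mu(f)=|G|-1$. Hence $\Eu_X(0)=\chi(F_f/G)=1$, which is (i).

The remaining assertions follow from Propositions \ref{prp:stable} and \ref{prp:unique}.
\end{proof}

If $G$ is abelian, then $d=1$ by Theorem \ref{thm:wolf} (i), and we obtain the list \eqref{eq:list}.

\begin{corollary}\label{cor:orb}
Let $X$ be a variety with quotient singularities and $\Eu_X\equiv1$. Then every irreducible component of its singular locus has odd codimension, and its generic transversal type is as in Theorem \ref{thm:main} {\rm (iv)}. If $X$ is Gorenstein, it is smooth.
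\end{corollary}

\begin{proof}
At a general point of such a component, $X$ is analytically the product of a smooth germ and $V/G$, where $V$ is a free representation of a group $G\neq1$ and $\dim V\geq2$. A smooth factor does not change the Euler obstruction, so Theorem \ref{thm:main} applies. Since $G$ contains no reflections and $G\not\subset SL(V)$, the quotient $V/G$ is not Gorenstein.
\end{proof}

With integer coefficients there are no exceptions.

\begin{corollary}
On an isolated quotient singularity which is not smooth, no function with an isolated critical point has a $\ZZ$-acyclic Milnor fiber.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thm:main} shows that $n\geq3$ and that $G$ is metacyclic. Then $F_f$ is simply connected, and $H_1(F_f/G;\ZZ)=G/[G,G]\neq0$.
\end{proof}

\section{Characteristic cycles of toric varieties}\label{sec:5}

In this section we prove Theorem \ref{thm:toric}. Let $X$ be a normal toric variety, and let $Z$ be an irreducible component of its singular locus, of codimension $c$. Then $Z$ is the closure of the orbit $T_\sigma$ of a $c$-dimensional singular cone $\sigma$ whose proper faces are smooth. Near $T_\sigma$, the variety $X$ is the product of $T_\sigma$ and a $c$-dimensional affine toric variety $X_\sigma$ with an isolated singular point $0$.

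Let $m_\sigma\geq0$ be the multiplicity of the conormal variety of $Z$ in $CC(IC_X[n])$, and let $g_\sigma$ be the Euler characteristic of the stalk of $IC_X$ on $T_\sigma$. By \eqref{eq:index} we have
\begin{equation}\label{eq:toric}
\Eu_X(T_\sigma)=\Eu_{X_\sigma}(0)=g_\sigma+(-1)^{c-1}m_\sigma .
\end{equation}
By \cite{D-L} and \cite{Fieseler}, this stalk has no cohomology in odd degrees. It has dimension $1$ in degree $0$ and dimension $\sharp\{\text{rays of }\sigma\}-c$ in degree $2$. Hence $g_\sigma\geq1$, with equality if and only if $\sigma$ is simplicial.

\begin{proposition}\label{prp:toric}
We have $\Eu_X(T_\sigma)=1$ and $m_\sigma=0$ if and only if $X_\sigma$ is of the form \eqref{eq:list}. If $c$ is odd or $c=2$, then $\Eu_X(T_\sigma)=1$ already implies $m_\sigma=0$.
\end{proposition}

\begin{proof}
If $\Eu_X(T_\sigma)=1$ and $m_\sigma=0$, then $g_\sigma=1$ by \eqref{eq:toric}, so $\sigma$ is simplicial. Thus $X_\sigma=\CC^c/G$ for a non-trivial finite abelian group $G$ without reflections. The singularity is isolated, so the representation is free, and Theorem \ref{thm:main} gives \eqref{eq:list}. The converse also follows from Theorem \ref{thm:main}.

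For odd $c$, the last assertion follows from \eqref{eq:toric}, since $g_\sigma\geq1$ and $m_\sigma\geq0$. For $c=2$ it follows from $g_\sigma=1$.
\end{proof}

The next examples show that (E) and (I) are independent, even for Gorenstein varieties.

\begin{example}\label{exa:indep}
Let $X$ be the affine cone over a smooth projective toric variety $Y$, and let $H\subset Y$ be a general hyperplane section. The Milnor fiber of a generic linear form is homotopy equivalent to $Y\setminus H$, so $\Eu_X(0)=\chi(Y)-\chi(H)$.
\begin{enumerate}
\item For the quadric $Y=\PP^1\times\PP^1\subset\PP^3$ we get $\Eu_X(0)=4-2=2$. Here $g_\sigma=2$, so $m_\sigma=0$. Thus $X$ is Gorenstein and satisfies (I) but not (E).
\item Let $Y\subset\PP^8$ be the blowup of $\PP^3$ at a point, embedded by the quadrics through that point. Then $-K_Y=2H$, and $H$ is a del Pezzo surface of degree $7$. So $\Eu_X(0)=6-5=1$. The cone $\sigma$ has dimension $4$ and five rays, so $g_\sigma=2$ and $m_\sigma=1$. Thus $X$ is Gorenstein and satisfies (E) but not (I).
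\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
The singularities \eqref{eq:list} have odd dimension, so (i) and (ii) follow from Proposition \ref{prp:toric}. They are not Gorenstein by Corollary \ref{cor:orb}, which gives the equivalence in (iii). These singularities and the two in Example \ref{exa:indep} show that no condition can be omitted.
\end{proof}

In dimension three we obtain all counterexamples to the implication (E) $\Rightarrow$ (S), completing those of \cite{Nodland}.

\begin{corollary}
A normal toric threefold $X$ satisfies $\Eu_X\equiv1$ if and only if each of its singular points is isolated and of one of the types
\[
\frac1r(1,b,-b)\ \ \bigl(\gcd(b,r)=1\bigr),\qquad
\frac1{a_1a_2a_3+1}(1,-a_1,a_1a_2)\ \ (a_1,a_2,a_3\geq2).
\]
In this case $CC(IC_X[3])$ is irreducible.
\end{corollary}

\begin{proof}
Proposition \ref{prp:toric} with $c=2$ excludes singular curves. Now apply Theorem \ref{thm:toric} (i), where $k=1$ or $k=3$ in \eqref{eq:list}.
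\end{proof}

\end{document}
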